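# Averages of resolvents under arbitrary update schedules: an exact convergence criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauschke, Wang and Wylie proved that a Jacobi-type iteration finds fixed points of an equally weighted average of resolvents. They left open unequal weights and the Gauss–Seidel variant. We prove their convergence–divergence dichotomy for all weights and all fair deterministic update schedules, with no bound on the time between updates. More generally, for averaged maps on a Hilbert space coupled by any irreducible stochastic matrix, we determine exactly which schedules guarantee weak convergence: those that solve two scalar linear test problems. We also show that norm convergence from every starting point does not depend on which such schedule is used.

## 1. Introduction

### Previous results

Let $X$ be a real Hilbert space and let $A_1,\dots,A_m$, $m\ge2$, be maximally monotone, with resolvents $J_{A_i}=(\mathrm{Id}+A_i)^{-1}$. Let $\lambda_i>0$ sum to one, and put $\mu_i=1-\lambda_i$ and $J_A=\sum_i\lambda_iJ_{A_i}$. Bauschke, Wang and Wylie [1] introduced the map

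$$(Fx)_i=J_{\mu_i^{-1}A_i}\Big(\sum_{j\ne i}\frac{\lambda_j}{\mu_i}x_j\Big),\qquad x\in X^m. \tag{1}$$

They showed that $x\mapsto\bar x=\sum_i\lambda_ix_i$ is a bijection from $S=\operatorname{Fix}F$ onto $\operatorname{Fix}J_A$, with inverse $u\mapsto(J_{A_i}u)_i$. Their convergence theorem assumes $m\ge3$ and $\lambda_i=1/m$. It says that $F^nx$ converges weakly to a point of $S$ if $S\neq\emptyset$, and that $\|F^nx\|\to\infty$ otherwise. They asked about the fixed points and convergence of the Gauss–Seidel variant (Q1, Q2), and about unequal weights (Q3).

The closest later results known to me are the following.

- Cenedese, Belgioioso, Kawano, Grammatico and Cao [2] treat proximal maps of functions with compact domains in $\mathbb R^d$, coupled by an irreducible stochastic matrix with positive diagonal. They prove convergence for simultaneous updates and almost sure convergence for i.i.d. random updates. Their device of weighting the norm by the stationary distribution also handles the simultaneous iteration in Q3, so that case is not the main novelty here.
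- General coordinate methods use random activation [3], or cyclic sweeps with restricted step sizes [4].
- For common fixed points in finite dimensions, [5, 6] give sufficient connectivity conditions on time-varying networks. The question of necessary conditions is raised in [5].

Some of these papers allow delays or time-varying graphs, which are not treated here.

### New results

Let $P$ be an irreducible row-stochastic $m\times m$ matrix with stationary probability row vector $\pi$. Matrices act on $X^m$ in the natural way. Let $T_i=\mathrm{Id}-B_i:X\to X$ be averaged maps. This means that for some $\kappa\in(0,1]$,

$$\|T_iu-T_iv\|^2\le\|u-v\|^2-\kappa\|B_iu-B_iv\|^2\qquad(u,v\in X). \tag{2}$$

Resolvents satisfy (2) with $\kappa=1$. Generalizing (1), put $(Fx)_i=T_i((Px)_i)$.

A *schedule* is a sequence of matrices $D_n=\operatorname{diag}(d_{n,1},\dots,d_{n,m})$ with $d_{n,i}\in[0,1]$. An *orbit* is a sequence, started at any time and any point, that satisfies

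$$x^{n+1}=x^n+D_n(Fx^n-x^n).$$

Put $\Lambda_n=I-D_n(I-P)$ and $\Phi^{n,s}=\Lambda_{n-1}\cdots\Lambda_s$, with $\Phi^{s,s}=I$. These matrices are row-stochastic. Call the schedule

- *fair* if $\sum_nd_{n,i}=\infty$ for every $i$;
- *ergodic* if, for every $s$, $\Phi^{n,s}$ converges as $n\to\infty$ to a matrix with equal rows;
- *admissible* if it is both fair and ergodic.

**Theorem 1.**

**(a)** If the schedule is admissible and $\operatorname{Fix}F\ne\emptyset$, then every orbit converges weakly to a fixed point of $F$, and $Fx^n-x^n\to0$.

**(b)** If the schedule is fair and $\operatorname{Fix}F=\emptyset$, then $\min_i\|x^n_i\|\to\infty$ for every orbit.

**(c)** If the schedule is not admissible, the conclusion of (a) fails already for $X=\mathbb R$, either with all $T_i=0$ or with all $T_i=\mathrm{Id}$.

**(d)** Let $\operatorname{Fix}F\ne\emptyset$. If, for one admissible schedule, all orbits started at time $0$ converge in norm, then all orbits of all admissible schedules converge in norm. This is the case if all $T_i$ are affine, or if all are odd.

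For a fair schedule, set $s_0=0$ and let $s_{K+1}$ be the least $n$ such that $\sum_{k=s_K}^{n-1}d_{k,i}\ge1$ for all $i$. The intervals $[s_K,s_{K+1})$ are the *rounds*. Let $K(n)$ be the number of rounds completed by time $n$. Write $\|x\|_\infty=\max_i\|x_i\|$.

**Theorem 2.** Suppose that $\pi_iP_{ij}=\pi_jP_{ji}$ for all $i,j$. Suppose also that $P$ is aperiodic, or that each $D_n$ has at most one nonzero entry. If the schedule is fair, then it is admissible, and for every $z\in\operatorname{Fix}F$,

$$\|Fx^n-x^n\|_\infty\le\frac{C\|x^0-z\|_\infty}{\sqrt{1+K(n)}},\qquad \|Fx^n-x^n\|_\infty=o\big(K(n)^{-1/2}\big).$$

Here $C$ depends only on $P$ and $\kappa$. In particular, it does not depend on the lengths of the rounds.

**Theorem 3.** Let $F$ be the map (1), with arbitrary weights, and take any fair schedule. If $m=2$, assume that at most one coordinate is updated at a time.

**(a)** If $\operatorname{Fix}J_A\ne\emptyset$, then $x^n$ converges weakly to a point of $S$, and $\bar x^n$ to a point of $\operatorname{Fix}J_A$. Both bounds of Theorem 2 hold for $\|J_A\bar x^n-\bar x^n\|$, with $C$ depending only on the weights.

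**(b)** If $\operatorname{Fix}J_A=\emptyset$, then $\|\bar x^n\|\to\infty$.

**(c)** The sequence $x^n$ converges in norm for every $x^0$ if and only if $J_A^nu$ converges in norm for every $u\in X$.

This contains the convergence theorem of [1] and answers Q2 and Q3. The answer to Q1 is yes, simply because a sweep changes each coordinate only once.

The method also relates compositions to averages.

**Corollary 4.** Let $T_1,\dots,T_m$ be averaged maps with a common fixed point. Then $(T_m\cdots T_1)^nu$ converges in norm for every $u$ if and only if $(\frac1m\sum_iT_i)^nu$ converges in norm for every $u$.

Admissibility requires no uniform rate of mixing. For example, if $P$ swaps two coordinates and $D_n=d_nI$, it is exactly the Krasnosel'skiĭ–Mann condition $\sum d_n(1-d_n)=\infty$. Theorem 1(d) contrasts with unrestricted products of three orthogonal projections, which can diverge in norm [7].

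### Method and standard tools

We attach a clock to every schedule. We then compare orbits, in both directions, with a single proximal point iteration that does not depend on the schedule. Transferring convergence through such comparisons is the almost-orbit idea of [8]. The weights $\nu^s$ in Section 6 form an absolute probability sequence, a device used for consensus problems in [9].

We use three standard facts about Hilbert spaces [10, 11].

1. A nonexpansive self-map of a nonempty bounded closed convex set has a fixed point.
2. A continuous monotone map $X\to X$ has an everywhere defined, firmly nonexpansive resolvent.
3. The iterates of a firmly nonexpansive map with a fixed point converge weakly to a fixed point. They converge in norm if the map is odd.

**Notation.** For $x\in X^m$, let $|x|=(\|x_i\|)_i$ and $\operatorname{diam}x=\max_{i,j}\|x_i-x_j\|$. The same notation applies to real vectors. Powers, products and inequalities of real column vectors are taken entrywise. Let $\mathbf 1$ be the all-ones column, $\Pi=\mathbf 1\pi$ and $\pi_*=\min_i\pi_i$. Tails of fair or ergodic schedules have the same property, so we may assume that a given orbit starts at time $0$.

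## 2. The clock

Along an orbit, put $y^k=Px^k$, $b^k_j=B_jy^k_j$ and $r^k=Fx^k-x^k=y^k-b^k-x^k$. Then

$$x^{k+1}=\Lambda_kx^k-D_kb^k,\qquad x^n=\Phi^{n,s}x^s-\sum_{k=s}^{n-1}\Phi^{n,k+1}D_kb^k. \tag{3}$$

Define

$$N^{n,s}=\sum_{k=s}^{n-1}\Phi^{n,k+1}D_k,\qquad Q_k=I-(I-P)D_k,\qquad Q^{n,s}=Q_{n-1}\cdots Q_s.$$

We have $Q_k\ge0$ and $\pi Q_k=\pi$, so the entries of $Q^{n,s}$ lie in $[0,1/\pi_*]$. Put

$$q^k=Q^{k,0}\mathbf 1,\qquad \tau_n=\sum_{k<n}\pi D_kq^k.$$

Since $\pi q^k=1$, we have $0\le\tau_{n+1}-\tau_n\le1$. We call $\tau_n-\tau_s$ the *duration* of $[s,n)$.

**Lemma 5.** There is a constant $c=c(P)$ such that, for every schedule and all $s\le n$,

$$|N^{n,s}_{ij}-\pi_j(\tau_n-\tau_s)|\le c. \tag{4}$$

Every round has duration between $\pi_*/2$ and $(c+2)/\pi_*$. In particular, $\tau_n\to\infty$ for fair schedules.

*Proof.* Telescoping, together with $(I-P)\Lambda_k=Q_k(I-P)$, gives

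$$N^{n,s}(I-P)=I-\Phi^{n,s},\qquad (I-P)N^{n,s}=I-Q^{n,s}.$$

Hence $N^{n+1,0}=\Lambda_nN^{n,0}+D_n=N^{n,0}+D_nQ^{n,0}$, and so $\tau_n=\pi N^{n,0}\mathbf 1$.

By irreducibility, $Z=(I-P+\Pi)^{-1}$ exists, and $Z(I-P)=(I-P)Z=I-\Pi$. Decomposing $N=\Pi N\Pi+(I-\Pi)N+\Pi N(I-\Pi)$ gives

$$N^{n,0}=\tau_n\Pi+Z(I-Q^{n,0})+\Pi(I-\Phi^{n,0})Z.$$

The last two terms are bounded in terms of $P$. Now (4) follows from $N^{n,s}=N^{n,0}-\Phi^{n,s}N^{s,0}$.

Let $[s,n)$ be a round. By minimality, some $i$ has $N^{n,s}_{ii}\le\sum_{k=s}^{n-1}d_{k,i}<2$. With (4), this gives the upper bound.

For the lower bound, choose $i$ with $q^s_i\ge1$, and note that $q_i^{k+1}\ge q_i^k-d_{k,i}q_i^k$. If $\sum_{k=s}^{n-1}d_{k,i}q^k_i<1/2$, then $q_i^k>1/2$ throughout the round, and the same sum exceeds $1/2$. This contradiction gives $\tau_n-\tau_s\ge\pi_*/2$. ∎

Since $|Fx-F\hat x|\le P|x-\hat x|$, any two orbits satisfy

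$$|x^n-\hat x^n|\le\Phi^{n,s}|x^s-\hat x^s|. \tag{5}$$

In particular, $\|x^n-z\|_\infty$ is nonincreasing for $z\in\operatorname{Fix}F$. Also,

$$r^{k+1}=(I-D_k)r^k+Fx^{k+1}-Fx^k,\qquad\text{so}\qquad |r^{k+1}|\le Q_k|r^k|. \tag{6}$$

Let $\rho(x)=\pi|Fx-x|$, which is $2$-Lipschitz for $\|\cdot\|_\infty$. By (6), **$\rho_k=\rho(x^k)$ is nonincreasing**, and $|r^k|\le\|r^0\|_\infty q^k$.

## 3. Proof of Theorem 1(b)

Let the schedule be fair. We have $(I-P)|x^n|\le|r^n|+|F0|$, and the right side is bounded. Since $\pi(I-P)=0$, the vectors $(I-P)|x^n|$ are bounded. By irreducibility, so are the differences $\|x_i^n\|-\|x_j^n\|$. It therefore suffices to prove the following: *if $x^s$ is bounded for $s$ in an infinite set $\Sigma$, then $F$ has a fixed point.*

**Step 1: $b^k$ varies slowly.** Put $\xi^k=|y^{k+1}-y^k|$ and $\tilde\xi^k=|Fx^{k+1}-Fx^k|\le\xi^k$. By (2) and (6),

$$\kappa|b^{k+1}-b^k|^2\le2\xi^k(\xi^k-\tilde\xi^k),\qquad \pi(\xi^k-\tilde\xi^k)\le\rho_k-\rho_{k+1}.$$

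Moreover, $\pi\xi^k\le\pi D_k|r^k|\le\|r^0\|_\infty(\tau_{k+1}-\tau_k)$. Cauchy–Schwarz gives

$$\kappa\,(\pi|b^n-b^s|)^2\le2\|r^0\|_\infty(\tau_n-\tau_s)(\rho_s-\rho_n).$$

Thus $b^n-b^s\to0$ as $s\to\infty$, uniformly over intervals $[s,n)$ of bounded duration.

The vectors $b^s$ and $v_s=\sum_j\pi_jb_j^s$ are bounded on $\Sigma$. By (3) and (4), there is a constant $M$ such that, for every $h>0$ and all sufficiently large $s\in\Sigma$,

$$\|x^n+(\tau_n-\tau_s)v_s\mathbf 1\|_\infty\le M\qquad\text{if } n\ge s,\ \tau_n-\tau_s\le h+1. \tag{7}$$

The same bound holds with $y^n$ in place of $x^n$.

**Step 2: the drift $v_s$ vanishes.** Shrink $\Sigma$ so that $v_s\rightharpoonup v$ and $\langle b_j^s,v_s\rangle\to\alpha_j$ along $\Sigma$. Then $\|v_s\|^2\to\pi\alpha$.

Fix $w\in X$ and $h>0$. For $s\in\Sigma$, choose $n$ with $h\le\tau_n-\tau_s\le h+1$. Monotonicity of $B_j$ gives $\langle b^n_j-B_jw,y_j^n-w\rangle\ge0$. By (7), for large $s$,

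$$\langle b_j^n-B_jw,v_s\rangle\le C_w/h,$$

where $C_w$ is independent of $h$. Letting $s\to\infty$ and then $h\to\infty$, we obtain $\langle B_jw,v\rangle\ge\alpha_j$ for every $w$.

Now (3) and (4) give $\langle x_i^n,v\rangle\le\text{const}-\tau_n\pi\alpha$ for all $n$. Boundedness on $\Sigma$ forces $\pi\alpha\le0$. Hence $v_s\to0$ along $\Sigma$.

**Step 3: a fixed point.** By (7) and Step 2, there is $R$ such that $\|x^k\|_\infty\le R$ and $\|Fx^k\|_\infty\le R$ on intervals of arbitrarily long duration.

By Jensen's inequality, $F$ is nonexpansive for the Hilbert norm $(\pi|x|^2)^{1/2}$. So there is $z\in X^m$ such that each $z_j$ is the projection of $(Fz)_j$ onto the ball $\{u:\|u\|\le R\}$. Put $\gamma=|Fz-z|^2$. On the intervals above, the projection inequality gives

$$|Fx^k-z|^2\le|Fx^k-Fz|^2-\gamma\le P|x^k-z|^2-\gamma.$$

By convexity, $|x^{k+1}-z|^2\le\Lambda_k|x^k-z|^2-D_k\gamma$. Thus $N^{n,s}\gamma\le4R^2\mathbf 1$ for intervals of arbitrarily long duration. By (4), $\pi\gamma=0$, and so $Fz=z$. ∎

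## 4. An energy estimate

For an interval $[s,n)$ and an index $i$, write

$$\mathcal I_i[f]=\sum_{k=s}^{n-1}\sum_j\Phi^{n,k+1}_{ij}d_{k,j}\,f_j^k.$$

For fixed $j$, these weights sum to $N_{ij}^{n,s}$. When this sum is positive, we call the corresponding weighted mean over $k$ the *$(i,j)$-average*.

**Lemma 6.** Let $x^k,b^k\in X^m$ be *any* sequences satisfying $x^{k+1}=\Lambda_kx^k-D_kb^k$ on $[s,n)$. Put $y^k=Px^k$, $r^k=y^k-b^k-x^k$ and

$$V_j^k=(1-d_{k,j})\|r_j^k\|^2+\sum_pP_{jp}\|x_p^k-y_j^k\|^2.$$

Then

$$(\Phi^{n,s}|x^s|^2)_i-\|x_i^n\|^2=\mathcal I_i\big[V+2\langle b,y\rangle-\|b\|^2\big]. \tag{8}$$

If the duration is at most $h$, then

$$\sum_p\Phi^{n,s}_{ip}\|x^s_p-x_i^n\|^2+\mathcal I_i\big[\|y-x_i^n\|^2\big]\le C(P,h)\,\mathcal I_i\big[V+\|b\|^2\big]. \tag{9}$$

*Proof.* Fix $k,j$ and write $d=d_{k,j}$. Expanding $x^{k+1}_j=(1-d)x_j^k+d(y_j^k-b_j^k)$ gives

$$(\Lambda_k|x^k|^2)_j-\|x_j^{k+1}\|^2=d\big(V^k_j+2\langle b^k_j,y^k_j\rangle-\|b^k_j\|^2\big).$$

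Multiplying by $\Phi_{ij}^{n,k+1}$ and summing gives (8).

For (9), put $u=x_i^n$, and let

$$\sigma^2=V_j^k+\|b_j^k\|^2,\qquad a=\|x_j^{k+1}-u\|,\qquad \Delta_p=\|x_p^k-x_j^{k+1}\|.$$

We have $\Delta_j=d\|r_j^k\|$ and $y_j^k-x_j^{k+1}=b_j^k+(1-d)r_j^k$. Hence $\|y_j^k-u\|\le a+2\sigma$ and $\sum_pP_{jp}\Delta_p^2\le3\sigma^2$. It follows that

$$\sum_p(\Lambda_k)_{jp}\Delta_p\le3d\sigma,\qquad\sum_p(\Lambda_k)_{jp}\Delta_p^2\le4d\sigma^2.$$

Let $w^k=\mathbf 1+N^{k,s}\mathbf 1$. Then $\Lambda_kw^k=w^{k+1}-D_k\mathbf 1$, and (4) gives $1\le w_p^k\le H:=1+h+mc$. Therefore

$$\begin{aligned}\sum_p(\Lambda_k)_{jp}w_p^k\|x_p^k-u\|^2&\le(w_j^{k+1}-d)a^2+Hd(6a\sigma+4\sigma^2)\\&\le w_j^{k+1}a^2-\tfrac d2a^2+(18H^2+4H)d\sigma^2.\end{aligned}$$

Multiply by $\Phi_{ij}^{n,k+1}$ and sum over $j$ and $k$. The terms containing $w$ telescope, and the term at time $n$ vanishes because $u=x_i^n$. We obtain

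$$\sum_p\Phi_{ip}^{n,s}\|x_p^s-u\|^2+\tfrac12\mathcal I_i[a^2]\le(18H^2+4H)\,\mathcal I_i[\sigma^2].$$

Together with $\|y_j^k-u\|\le a+2\sigma$, this proves (9). ∎

## 5. Comparison with a proximal point iteration

In this section the schedule is fair and $z\in\operatorname{Fix}F$. Replace $x$ by $x-z$ and $T_i$ by $T_i((Pz)_i+\cdot)-z_i$. After this *centering*, $T_i0=B_i0=0$.

Inequality (2) is equivalent to

$$2\langle B_ju-B_jv,u-v\rangle\ge(1+\kappa)\|B_ju-B_jv\|^2. \tag{10}$$

Young's inequality then gives the standard three-point bound

$$\langle B_ju-B_jv,w-v\rangle\ge-\tfrac12\|w-u\|^2\qquad(u,v,w\in X). \tag{11}$$

For an orbit, define the dissipation

$$\delta^{n,s}=\Phi^{n,s}|x^s|^2-|x^n|^2.$$

By (8) and (10), $\delta_i^{n,s}\ge\kappa\,\mathcal I_i[V+\|b\|^2]\ge0$. So on intervals of duration at most $h$,

$$\sum_p\Phi_{ip}^{n,s}\|x_p^s-x_i^n\|^2+\mathcal I_i\big[\|y-x_i^n\|^2+\|b\|^2\big]\le C(P,\kappa,h)\,\delta_i^{n,s}. \tag{12}$$

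**The reference iteration.** Set $L_0=c/\pi_*$ and $\bar E=c+L_0+1$. Fix any $L\ge5\bar E/(\kappa\pi_*)$, and put

$$B=\sum_j\pi_jB_j,\qquad J=(\mathrm{Id}+LB)^{-1}.$$

The map $J$ does not depend on the schedule, and $J0=0$. Since $u-Ju=LBJu$, (10) gives

$$L\sum_j\pi_j\|B_jJu\|^2\le\|u\|^2-\|Ju\|^2. \tag{13}$$

In particular, $u\in\operatorname{Fix}J$ implies $u\mathbf 1\in\operatorname{Fix}F$. In Sections 5 and 6, constants $C$ depend only on $P$, $\kappa$ and $L$.

**Windows.** Fix $s$ and let $n_0=s$. For $l\ge1$, let $n_l$ be the first $n$ with $\tau_n-\tau_s\ge lL+L_0$. Window $l$ is $[n_{l-1},n_l)$. Define

$$M^l=\Phi^{n_l,n_{l-1}},\qquad G^l=N^{n_l,n_{l-1}},\qquad E^l=N^{n_l,s}-lL\Pi.$$

Then $E^0=0$, and $0\le E_{ij}^l\le\bar E$ by (4). From $N^{n_l,s}=G^l+M^lN^{n_{l-1},s}$ we get

$$(G^l-E^l)+M^lE^{l-1}=L\Pi,\qquad G_{ij}^l-E_{ij}^l\ge4\bar E/\kappa\ge1. \tag{14}$$

Thus, if the excess $E^l$ is carried over to the next window, each $B_j$ receives weight exactly $L\pi_j$ per window.

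**Proposition 7.** If $\ell=\ell(n,s):=\lfloor(\tau_n-\tau_s-L_0)/L\rfloor\ge1$, then every orbit satisfies

$$\sum_p\Phi_{ip}^{n,s}\|x_i^n-J^\ell x_p^s\|^2\le C\|x^s\|_\infty\sqrt{\delta_i^{n,s}}.$$

*Proof.* Extend the last window by redefining $n_\ell=n$. Then (14) still holds, $0\le E_{ij}^\ell\le\bar E+L$, and all windows have duration at most $2L+L_0+1$.

Put $X^l=x^{n_l}$, $\varepsilon^0=0$, and, for $l\ge1$,

$$\varepsilon^l=\delta^{n_l,n_{l-1}},\qquad\eta^l=\varepsilon^l+M^l\varepsilon^{l-1}.$$

Let $\beta_{ij}^l$ be the $(i,j)$-average of $b_j^k$ in window $l$. By (3) and (12),

$$X_i^l=(M^lX^{l-1})_i-\sum_jG_{ij}^l\beta_{ij}^l,\qquad\|\beta_{ij}^l\|^2\le C\varepsilon_i^l.$$

Averaging (11) and using (12), we have, for all $v,w\in X$,

$$\langle\beta_{ij}^l-B_jv,w-v\rangle\ge-\|w-X_i^l\|^2-C\varepsilon_i^l. \tag{15}$$

*One window.* Define $W^0=X^0$ and $W_i^l=X_i^l+\sum_jE_{ij}^l\beta_{ij}^l$. Then $\|W_i^l-X_i^l\|^2\le C\varepsilon_i^l$. Fix $l\ge1$ and $i$, and put $\bar W=(M^lW^{l-1})_i$. By (12), and because the mean minimizes the mean square distance,

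$$\sum_pM_{ip}^l\big(\|W_i^l-X_p^{l-1}\|^2+\|W_p^{l-1}-\bar W\|^2\big)\le C\eta_i^l. \tag{16}$$

Moreover,

$$\bar W-W_i^l=\sum_j\Big[(G_{ij}^l-E_{ij}^l)\beta_{ij}^l+\sum_pM_{ip}^lE_{pj}^{l-1}\beta_{pj}^{l-1}\Big],$$

where the inner sum is absent for $l=1$. By (14), the coefficients in the $j$th bracket are nonnegative and sum to $L\pi_j$. Hence (15) and (16) give

$$\langle\bar W-W_i^l-LBv,\,W_i^l-v\rangle\ge-C\eta_i^l\qquad(v\in X).$$

Take $v=Ju$, so that $LBv=u-v$. Using $2\langle a-b,b\rangle\le\|a\|^2-\|b\|^2$, we obtain

$$\|W_i^l-Ju\|^2\le\|\bar W-u\|^2+C\eta_i^l\qquad(u\in X). \tag{17}$$

*Summing over windows.* Put $R=\|x^s\|_\infty$ and

$$u_p^l=J^lx_p^s,\qquad H^l=\Phi^{n_l,s},\qquad\Psi_i^l=\sum_pH_{ip}^l\|W_i^l-u_p^l\|^2.$$

Then $\|u_p^l\|\le R$, $\Psi^0=0$ and $H^l=M^lH^{l-1}$. Expand $\|W_j^{l-1}-u_p^{l-1}\|^2$ around $\bar W$, and use $\sum_jM_{ij}^l(W_j^{l-1}-\bar W)=0$. This gives

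$$\sum_pH_{ip}^l\|\bar W-u_p^{l-1}\|^2\le(M^l\Psi^{l-1})_i+2\sum_jM_{ij}^l\Big\langle W_j^{l-1}-\bar W,\sum_p(H_{jp}^{l-1}-H_{ip}^l)u_p^{l-1}\Big\rangle.$$

With $f_i^l=\sum_p(H_{ip}^l)^2$, define

$$\theta_i^l=\sum_{j,p}M_{ij}^l(H_{jp}^{l-1}-H_{ip}^l)^2=(M^lf^{l-1})_i-f_i^l.$$

By (16), (17) and Cauchy–Schwarz,

$$\Psi^l\le M^l\Psi^{l-1}+C\eta^l+CR\sqrt{\eta^l\theta^l}.$$

Telescoping gives

$$\sum_{l=1}^\ell\Phi^{n,n_l}\varepsilon^l=\delta^{n,s},\qquad\sum_{l=1}^\ell\Phi^{n,n_l}\eta^l\le2\delta^{n,s},\qquad\sum_{l=1}^\ell\Phi^{n,n_l}\theta^l\le\mathbf 1.$$

Another application of Cauchy–Schwarz yields $\Psi_i^\ell\le C\delta_i^{n,s}+CR\sqrt{\delta_i^{n,s}}$. The claim follows because $\|W_i^\ell-x_i^n\|^2\le C\delta_i^{n,s}$ and $\delta_i^{n,s}\le R^2$. ∎

The converse comparison bounds the error by the dissipation of the reference iteration.

**Proposition 8.** Let $u_l=J^lu_0$, and let $(x^n)$ be the orbit with $x^s=u_0\mathbf 1$. Then

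$$\sup_l\|x^{n_l}-u_l\mathbf 1\|_\infty^2\le C\Big(\|u_0\|^2-\lim_l\|u_l\|^2\Big).$$

*Proof.* Put $a^l=(B_ju_l)_j\in X^m$ and $\zeta_l=\|a^l\|_\infty+\|a^{l+1}\|_\infty$. By (13),

$$\sum_{l\ge1}\zeta_l^2\le C\Big(\|u_0\|^2-\lim_l\|u_l\|^2\Big).$$

Define $Y^l=x^{n_l}-u_l\mathbf 1+E^la^{l+1}$, so that $Y^0=0$. It suffices to prove

$$|Y^l|^2\le M^l|Y^{l-1}|^2+C\zeta_l^2\mathbf 1. \tag{18}$$

Fix $l\ge1$. For $n_{l-1}\le k\le n_l$, put

$$e^k=x^k-u_{l-1}\mathbf 1+\big(N^{k,s}-(l-1)L\Pi\big)a^l.$$

Since $L\Pi a^l=(u_{l-1}-u_l)\mathbf 1$, we have

$$e^{n_{l-1}}=Y^{l-1},\qquad Y^l=e^{n_l}+E^l(a^{l+1}-a^l).$$

Also $e^{k+1}=\Lambda_ke^k-D_k\tilde b^k$, where $\tilde b^k=b^k-a^l$. Thus Lemma 6 applies to $(e,\tilde b)$. Denote its associated quantities by $\tilde y=Pe$ and $\tilde V$, and put $\Gamma=\mathcal I_i[\tilde V+\|\tilde b\|^2]$. By (4),

$$\|\tilde y_j^k-(y_j^k-u_l)\|\le C\zeta_l.$$

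Let $g_j^k=\langle\tilde b_j^k,y_j^k-u_l\rangle$. By (10), $g\ge\frac12\|\tilde b\|^2$ and $2g-\|\tilde b\|^2\ge\kappa g$. Young's inequality gives

$$2\langle\tilde b,\tilde y\rangle-\|\tilde b\|^2\ge\tfrac\kappa2g+\tfrac\kappa8\|\tilde b\|^2-C\zeta_l^2.$$

The total weight of $\mathcal I_i$ is bounded by (4). So (8) yields

$$\|e_i^{n_l}\|^2\le(M^l|Y^{l-1}|^2)_i-\tfrac\kappa2\mathcal I_i[g]-\tfrac\kappa8\Gamma+C\zeta_l^2. \tag{19}$$

Next, (11) with $(u,v,w)=(u_{l+1},y_j^k,u_l)$ gives

$$\langle a_j^{l+1}-a_j^l,\,y_j^k-u_l\rangle\le g_j^k+\tfrac12\|u_{l+1}-u_l\|^2.$$

Consequently,

$$\langle a_j^{l+1}-a_j^l,\,e_i^{n_l}\rangle\le g_j^k+C\zeta_l^2+\zeta_l\|\tilde y_j^k-e_i^{n_l}\|.$$

Take the $(i,j)$-average, multiply by $2E_{ij}^l$, and sum over $j$. By (14), $2E_{ij}^l\le\frac\kappa2G_{ij}^l$. Using (9) for the last term, we obtain

$$\|Y_i^l\|^2\le\|e_i^{n_l}\|^2+\tfrac\kappa2\mathcal I_i[g]+C\zeta_l\sqrt\Gamma+C\zeta_l^2.$$

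Combining this with (19) and Young's inequality proves (18). ∎

## 6. The rest of Theorem 1, and Corollary 4

**Proof of (a).** Center the problem and let $R=\|x^0\|_\infty$. By ergodicity, $\Phi^{n,s}\to\mathbf 1\nu^s$ for probability row vectors $\nu^s$. They satisfy $\nu^n\Phi^{n,s}=\nu^s$, so

$$\nu^n\delta^{n,s}=\nu^s|x^s|^2-\nu^n|x^n|^2\ge0.$$

Hence $\nu^s|x^s|^2$ decreases to a limit, and $\epsilon_s:=\sup_{n\ge s}\nu^n\delta^{n,s}\to0$.

For each $s$, choose $p$ with $\nu_p^s\ge1/m$, and put $u_{s,n}=J^{\ell(n,s)}x_p^s$. For large $n$, all entries in column $p$ of $\Phi^{n,s}$ are at least $1/(2m)$. Proposition 7 then gives

$$\|x_i^n-u_{s,n}\|^2\le CR\sqrt{\delta_i^{n,s}}\qquad\text{for all }i. \tag{20}$$

*The residual tends to zero.* Consider the orbit started at time $n$ from $u_{s,n}\mathbf 1$. Along it, $\rho$ never exceeds $\rho(u_{s,n}\mathbf 1)$. Comparing it with our orbit by (5), and then using (20) and Jensen's inequality, we get

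$$\lim_k\rho_k\le\rho(u_{s,n}\mathbf 1)+2\nu^n|x^n-u_{s,n}\mathbf 1|\le\sum_j\pi_j\|B_ju_{s,n}\|+C\sqrt R\,\epsilon_s^{1/4}.$$

As $n\to\infty$, the sum tends to zero by (13). Letting $s\to\infty$ gives $\rho_k\to0$.

*The coordinates merge.* By (2) and $\pi P=\pi$,

$$\sum_{j,p}\pi_jP_{jp}\|x_p^n-y_j^n\|^2+\kappa\,\pi|b^n|^2\le\pi|x^n|^2-\pi|Fx^n|^2\le2R\rho_n\to0.$$

Since $y_j^n-x_j^n=b_j^n+r_j^n$, it follows that $x_p^n-x_j^n\to0$ whenever $P_{jp}>0$. By irreducibility, $\operatorname{diam}x^n\to0$.

As $\|x^n\|_\infty$ is nonincreasing, all the $\|x_i^n\|$ converge to the same limit. Hence $\sup_{n\ge s}\max_i\delta_i^{n,s}\to0$, and (20) gives

$$\gamma_s:=\limsup_n\|x^n-u_{s,n}\mathbf 1\|_\infty\longrightarrow0\qquad(s\to\infty). \tag{21}$$

*Weak convergence.* For each $s$, $u_{s,n}$ converges weakly to some $w_s\in\operatorname{Fix}J$. By (21) and weak lower semicontinuity of the norm, $\|w_s-w_{s'}\|\le\gamma_s+\gamma_{s'}$. So $w_s\to w\in\operatorname{Fix}J$. By (21) again, $x^n\rightharpoonup w\mathbf 1\in\operatorname{Fix}F$. ∎

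**Proof of (c).** If all $T_i=0$, then $\operatorname{Fix}F=\{0\}$ and $x_i^n=x_i^s\prod_{k=s}^{n-1}(1-d_{k,i})$. Convergence to zero for all $s$ and $x^s$ forces fairness. If all $T_i=\mathrm{Id}$, then $\operatorname{Fix}F=\mathbb R\mathbf 1$ and $x^n=\Phi^{n,s}x^s$. Convergence of all orbits to fixed points is then exactly ergodicity. ∎

**Proof of (d).** Fix one centering and one $L$, and take any admissible schedule. If all orbits of $J$ converge in norm, then (21) shows that all orbits of the schedule are Cauchy.

Conversely, suppose that all orbits of the schedule started at time $0$ converge in norm. Let $u_l=J^lu_0$. Apply Proposition 8 with $s=0$ and initial point $u_t\mathbf 1$. It shows that $(u_{t+l})_l$ stays within distance

$$C\Big(\|u_t\|^2-\lim_l\|u_l\|^2\Big)^{1/2}$$

of a norm-convergent sequence. This distance tends to zero as $t\to\infty$, so $(u_l)$ is Cauchy.

Since $J$ does not depend on the schedule, the first assertion follows. If the $T_i$ are affine, the centered maps are linear. If they are odd, center at $z=0$. In both cases $J$ is odd, so its orbits converge in norm. ∎

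**Proof of Corollary 4.** Translate a common fixed point to $0$.

First let $P_{i,i-1}=1$, with indices modulo $m$, and update coordinates $1,\dots,m$ cyclically. One full sweep makes the rows of $\Phi^{n,s}$ equal, so this schedule is admissible. Each sweep replaces $x_i$ by $T_i\cdots T_1x_m$.

Next let $P_{ij}=1/m$ and $D_n=I$. This schedule is admissible, and the mean of the coordinates evolves by $\frac1m\sum_iT_i$.

Both matrices have uniform $\pi$. For a common large $L$, they therefore have the same map $J$. By the proof of (d), each of the two convergence statements is equivalent to norm convergence of all orbits of $J$. ∎

## 7. Proof of Theorem 2

**Uniform mixing.** Consider a real sequence $f^{k+1}=\Lambda_kf^k$. Write $\langle f,g\rangle_\pi=\sum_i\pi_if_ig_i$, and put

$$g^k=(I-P)f^k,\qquad\alpha_k=\pi|g^k|,\qquad\mathcal E_k=\langle f^k,g^k\rangle_\pi.$$

By reversibility and irreducibility, both $\alpha_k$ and $\sqrt{\mathcal E_k}$ are seminorms of $f^k$ with kernel $\mathbb R\mathbf 1$. So both are equivalent to $\operatorname{diam}f^k$.

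Under either hypothesis of the theorem, there is $\gamma=\gamma(P)\in(0,1]$ such that

$$\langle D_kg,(I-P)D_kg\rangle_\pi\le(2-\gamma)\langle D_kg,g\rangle_\pi.$$

For aperiodic $P$, this holds because $-1$ is not an eigenvalue and $D_k^2\le D_k$. For single-coordinate updates, it holds with $\gamma=1$. Expanding $\mathcal E_{k+1}$ gives

$$\mathcal E_{k+1}\le\mathcal E_k-\gamma\langle D_kg^k,g^k\rangle_\pi. \tag{22}$$

Also $g^{k+1}=Q_kg^k$. The vector $Q_k|g^k|-|g^{k+1}|$ is nonnegative and has $\pi$-mean $\alpha_k-\alpha_{k+1}$. Hence $\alpha_k$ is nonincreasing, and

$$|g_i^{k+1}|\ge(1-d_{k,i})|g_i^k|-(\alpha_k-\alpha_{k+1})/\pi_*. \tag{23}$$

Let $[s,n)$ be a round, and choose $i$ with $|g_i^s|\ge\alpha_s$. Suppose that $\alpha_s-\alpha_n\le\pi_*\alpha_s/4$. We claim that

$$\sum_{k=s}^{n-1}d_{k,i}|g_i^k|^2\ge\alpha_s^2/8.$$

This is clear if $|g_i^k|\ge\alpha_s/2$ throughout the round. Otherwise, let $t$ be the first time this fails. Then (23) gives $\sum_{k=s}^{t-1}d_{k,i}|g_i^k|\ge\alpha_s/4$, and the claim follows again.

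So in each round, either $\alpha$ drops by at least $\pi_*\alpha_s/4$, or, by (22), $\mathcal E$ drops by at least $\gamma\pi_*\alpha_s^2/8$. Thus $\alpha^2+\mathcal E$ contracts by a fixed factor in every round. There are therefore $C$ and $\vartheta<1$, depending only on $P$, such that

$$\operatorname{diam}(\Phi^{n,s}f)\le C\vartheta^K\operatorname{diam}f \tag{24}$$

whenever $[s,n)$ contains $K$ rounds. Since $\max_if_i^k$ is nonincreasing and $\min_if_i^k$ is nondecreasing, the schedule is ergodic.

**The rate.** Center at $z$ and let $R=\|x^0\|_\infty$. Group the rounds into blocks of $K_0$ rounds. By Lemma 5 and (24), we can choose $K_0=K_0(P)$ so that every block $[s,n)$ satisfies

$$N_{ij}^{n,s}\ge1,\qquad\operatorname{diam}(\Phi^{n,s}f)\le\tfrac14\operatorname{diam}f.$$

The durations of the blocks are bounded in terms of $P$.

For one block, put $\epsilon^2=\|x^s\|_\infty^2-\|x^n\|_\infty^2$. Choose $i$ with $\|x_i^n\|=\|x^n\|_\infty$, and set $u=x_i^n$ and $f=|x^s-u\mathbf 1|$. Then $\delta_i^{n,s}\le\epsilon^2$. Since $\|B_ju\|\le\|b_j^k\|+2\|y_j^k-u\|$, (12) gives

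$$(\Phi^{n,s}f)_i\le C\epsilon,\qquad\max_j\|B_ju\|\le C\epsilon.$$

Iterating $\|T_jy-u\|\le\|y-u\|+\|B_ju\|$ over the block yields

$$|x^n-u\mathbf 1|\le\Phi^{n,s}f+C\epsilon\mathbf 1\le\big(\tfrac14\operatorname{diam}x^s+C\epsilon\big)\mathbf 1.$$

Consequently,

$$\operatorname{diam}x^n\le\tfrac12\operatorname{diam}x^s+C\epsilon,\qquad\rho_n\le2\operatorname{diam}x^n+C\epsilon.$$

The numbers $\epsilon^2$ sum over all blocks to at most $R^2$, and $\operatorname{diam}x^0\le2R$. So the sum of $\rho_n^2$ over block endpoints is at most $CR^2$. Since $\rho_n$ is nonincreasing, $\rho_0\le2R$ and $\|r^n\|_\infty\le\rho_n/\pi_*$, both bounds follow. ∎

## 8. Proof of Theorem 3

For (1), we have $P_{ii}=0$ and $P_{ij}=\lambda_j/\mu_i$ for $j\ne i$. This matrix is reversible, with $\pi_i$ proportional to $\lambda_i\mu_i$, and it is aperiodic when $m\ge3$. So Theorems 1 and 2 apply.

By the definition of the resolvent, $(Fx)_i$ is the unique fixed point of the $\lambda_i$-contraction

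$$\xi\longmapsto J_{A_i}\Big(\lambda_i\xi+\sum_{j\ne i}\lambda_jx_j\Big). \tag{25}$$

Hence $(Fx^n)_i=J_{A_i}(\bar x^n+\lambda_ir_i^n)$, and

$$\|x_i^n-J_{A_i}\bar x^n\|\le2\|r_i^n\|.$$

Averaging gives $\|\bar x^n-J_A\bar x^n\|\le2\|r^n\|_\infty$. Part (a) now follows from Theorems 1(a) and 2 and the bijection of [1]. The same displayed inequality, the boundedness of $r^n$ and Theorem 1(b) give part (b).

For (c), both statements fail if $S=\emptyset$, so fix $z\in S$. Consider the second system $(F'x)_i=J_{A_i}\bar x$. Its matrix $P'_{ij}=\lambda_j$ is reversible and aperiodic, and $\operatorname{Fix}F'=S$. Under simultaneous updates, $\bar x^{n+1}=J_A\bar x^n$. By Theorems 1(d) and 2, for any fair schedule, all orbits of $F'$ converge in norm if and only if all orbits of $J_A$ do.

Use for $F'$ the fair schedule whose $k$th sweep updates coordinate $1$ exactly $k$ times, then coordinate $2$ exactly $k$ times, and so on. Call this sweep map $U_k$. Let $U$ be the Gauss–Seidel sweep for $F$. All single-coordinate updates fix $z$ and are nonexpansive for $\|\cdot\|_\infty$. With $\lambda=\max_i\lambda_i<1$, the contraction (25) therefore gives

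$$\|U_kx-Ux\|_\infty\le2m\lambda^k\|x-z\|_\infty.$$

Suppose that a sequence generated by one of these two recursions is continued, from sweep $k$ onward, by the other. The two sequences then stay within $O(\lambda^k)$ of each other forever. Hence all sequences generated by $(U_k)$, from any starting sweep, are Cauchy if and only if all orbits of $U$ are.

Finally, it suffices to check norm convergence at the ends of sweeps, because the $\|\cdot\|_\infty$-distance of an orbit to its weak limit in $S$ is nonincreasing. This proves (c) for the Gauss–Seidel schedule. Theorem 1(d) extends it to every schedule in the statement. ∎
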